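# Spectral weight function for the half-filled Hubbard model: split bands on arbitrarily large lattices and an exact singular value decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the single-particle spectrum of the half-filled square-lattice Hubbard model has at least two peaks on arbitrarily large lattices. This holds at $(\pi,0)$ for $U\ge6.22t$, a threshold below the bandwidth, at sufficiently high temperature. It holds at $(\pi/2,\pi/2)$ for $U>6\sqrt5\,t\simeq13.4t$ at every temperature. For weaker coupling, where simulations are needed, we give a singular system of the continuation problem in closed form. We prove that sampling at its nodes is optimal, with errors bounded independently of the lattice size, and that three samples can certify two peaks. We do not settle the case $U=4t$ analytically.

---

Photoemission spectra of the cuprates and of their insulating parent compounds are commonly compared with the spectral weight function (SWF) of the Hubbard model,

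$$H=H_t+H_U=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12).\tag1$$

We take a periodic $L\times L$ lattice with even $L\ge8$. The SWF $A(\vec k,\omega)$ is a probability measure in $\omega$, related to the Matsubara Green's function by

$$G(\vec k,\tau)=\int d\omega\,\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}}\,A(\vec k,\omega),\qquad 0\le\tau\le\beta .\tag2$$

Vekić and White [1] attributed the pseudogap seen in small clusters, for $U$ below the bandwidth $8t$, to finite size. Creffield, Klepfish, Pike and Sarkar [2] inverted Eq. (2) by a truncated singular value decomposition (SVD). At $U=4t$ and $\beta t=5$ they found two bands up to $L=12$, beyond the spin correlation length. Later simulations support a pseudogap at low temperature [3]. The closest rigorous result is Grover's proof of a charge gap for $U>8(1+\sqrt2)t\simeq19.3t$ [4].

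The SVD has since become a standard tool, the intermediate representation [5]. Sampling at its nodes, proposed in [2], is also widely used [6]. The singular functions are computed numerically, and the conditioning of the sampling is checked empirically. Misawa [7] recently expanded them in spheroidal functions and derived the low-temperature asymptotics of the singular values.

Call a SWF *single-peaked* if it is non-decreasing below some frequency and non-increasing above it. A $\delta$-function at that frequency is allowed. On a finite lattice the SWF is a sum of $\delta$-functions, so a statement about peaks must survive broadening. We call the SWF *split* if no limit $L\to\infty$ of it is single-peaked, and if its convolution with a narrow Gaussian, of width independent of $L$ and $\beta$, is not single-peaked either. We prove:

**(A)** *For every $U\ge6.22t$ there is a $\beta_0(U)>0$, independent of $L$, such that $A((\pi,0),\omega)$ is split for all $\beta\le\beta_0$.*

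**(B)** *For $U>6\sqrt5\,t$ and $L$ a multiple of 4, $A((\pi/2,\pi/2),\omega)$ is split for all $\beta$.*

At these momenta $A$ is even in $\omega$, so the broadened SWF has a maximum on each side of the Fermi level. We first treat the inverse problem, for arbitrary $U$ and $\beta$, and then prove (A) and (B) from the moments of the SWF.

As in [2], we introduce a profile function and a metric on the data. Fix $\delta>0$, put $b=\beta+2\delta$, and write

$$A=pf,\qquad p(\omega)=\frac{2\cosh(\beta\omega/2)}{\sqrt{2\cosh b\omega}},\qquad e^{-\delta|\omega|}\le p\le2e^{-\delta|\omega|}.\tag3$$

With $\theta=\tau-\beta/2$ and $f\in L^2(\mathbb R)$, Eq. (2) becomes

$$G={\cal K}f=\int d\omega\,e^{-\omega\theta}(2\cosh b\omega)^{-1/2}f(\omega).$$

Let ${\rm sn},{\rm cn},{\rm dn}$ be the Jacobi functions of modulus $\kappa=\tan^2(\pi\beta/4b)$, with quarter periods $K,K'$. Parametrise the time interval by $z\in[-K,K]$ through

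$$\phi=\frac{\pi\theta}{2b},\qquad \tan\phi=\sqrt\kappa\,{\rm sn}\,z,\qquad \vartheta=\frac{\pi(K-z)}{2K},\qquad \eta=\frac{\pi K'}{2K}.\tag4$$

The data norm is

$$\|G\|^2=\int_0^\beta G^2\,\frac{{\rm dn}\,z}{{\rm cn}\,z}\,d\tau=C\int_{-K}^Kg^2dz,\qquad g=G\cos\phi\;{\rm dn}\,z,\qquad C=\frac{2b\sqrt\kappa}{\pi}.\tag5$$

It dominates the Euclidean norm $\|G\|_2$, since ${\rm dn}\ge{\rm cn}$.

*The singular system ${\cal K}u_l=\alpha_lv_l$, ${\cal K}^*v_l=\alpha_lu_l$, $l=0,1,\dots$, is*

$$\alpha_l^2=\frac{\pi\sqrt\kappa}{\cosh l\eta},\qquad v_l=\frac{e_l(z)}{\sqrt C\cos\phi\;{\rm dn}\,z},\qquad u_l=\frac{{\cal K}^*v_l}{\alpha_l},\tag6$$

*where $e_0=(2K)^{-1/2}$ and $e_l=K^{-1/2}\cos l\vartheta$ for $l\ge1$.*

To see this, note that ${\cal KK}^*$ has the kernel

$$\int d\omega\,\frac{e^{-\omega(\theta+\theta')}}{2\cosh b\omega}=\frac{\pi/2b}{\cos(\phi+\phi')}.$$

Acting on $g\in L^2(dz)$ it becomes, by the addition theorems [8],

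$$\frac{\sqrt\kappa\;{\rm dn}\,z\;{\rm dn}\,z'}{1-\kappa\,{\rm sn}\,z\;{\rm sn}\,z'}=\frac{\sqrt\kappa}2\Big[{\rm dn}(z-z')+{\rm dn}(z+z')+\kappa\,{\rm cn}(z-z')-\kappa\,{\rm cn}(z+z')\Big].\tag7$$

The Fourier series of these functions are [8]

$${\rm dn}\,z=\frac\pi{2K}+\frac\pi K\sum_{l=2,4,\dots}\frac{\cos(l\pi z/2K)}{\cosh l\eta},\qquad \kappa\,{\rm cn}\,z=\frac\pi K\sum_{l=1,3,\dots}\frac{\cos(l\pi z/2K)}{\cosh l\eta}.$$

They turn (7) into $\sum_l\alpha_l^2e_l(z)e_l(z')$, which proves (6). The $u_l$ are complete because ${\cal K}$ is injective. The same elliptic weight appears in Hankel matrices diagonalised by Štampach and Šťovíček [9], to whom this solvable structure is due. What we add is its identification with Eq. (2).

The bounds $K'\ge\pi/2$, $K\le\pi/2-\frac12\ln(1-\kappa^2)$ [8] and $1-\kappa^2\ge2\delta/b$ give

$$\eta\ge\frac{\pi^2}{2\pi+2\ln(b/2\delta)}.$$

Let $s_l$ be the singular values of the usual problem, with support $[-\Omega,\Omega]$ and Euclidean metric. Equations (3) and (5) imply $s_l\le e^{\delta\Omega}\alpha_l$. With $\delta=1/\Omega$, this is a non-asymptotic bound with the decay rate found in [7].

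We now sample $G$ at the $n$ nodes $\tau_j$ of $v_n$, given by $\vartheta_j=(j-\frac12)\pi/n$. Define

$$w_j=\frac{2KC}n\cos^2\phi_j\,{\rm dn}^2z_j,\qquad \hat G_l=\sum_jw_jG(\tau_j)v_l(\tau_j),\qquad S_n(G)=\sum_jw_jG(\tau_j)^2 .$$

The matrix $\sqrt{w_j}\,v_l(\tau_j)$, $0\le l<n$, is the orthogonal discrete cosine transform. Its condition number is therefore exactly one, and $S_n=\sum_{l<n}\hat G_l^2$.

*For every $f$,*

$$\big|\tanh(n\eta)\,S_n(G)-\|G\|^2\big|\le\alpha_n^2\|f\|^2.\tag8$$

*No quadratic form in $n$ linear measurements, put in place of the first term, achieves a smaller constant.*

For the proof write $f=\sum_mf_mu_m$, and let $I_l$ be the set of $m\ge0$ with $m\equiv\pm l$ modulo $2n$. At the nodes, $v_m=\rho_mv_l$ for $m\in I_l$ and $l<n$. Here $\rho_m^2=1$, except that $\rho_m^2=2$ for $m=2n,4n,\dots$. Hence

$$\hat G_l=\sum_{m\in I_l}\rho_m\alpha_mf_m .$$

The $v_m$ with $m\in I_n$ vanish at the nodes and have $\alpha_m\le\alpha_n$, so this class satisfies (8). For each other class,

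$$\sum_{m\in I_l}\frac{\rho_m^2\alpha_m^2}{\alpha_m^2\pm\alpha_n^2}=\sum_{m\in l+2n\mathbb Z}\frac{\cosh n\eta}{\cosh n\eta\pm\cosh m\eta}=\coth n\eta .\tag9$$

The sum telescopes because

$$\frac{2\sinh a}{\cosh a+\cosh x}=\tanh\frac{x+a}2-\tanh\frac{x-a}2,$$

and the same identity holds with the minus sign and $\coth$ in place of $\tanh$.

With the upper sign in (9), the Cauchy–Schwarz inequality gives

$$\tanh(n\eta)\,\hat G_l^2\le\sum_{I_l}(\alpha_m^2+\alpha_n^2)f_m^2 .$$

For the opposite bound, consider $\Phi(f)=\sum_{I_l}(\alpha_n^2-\alpha_m^2)f_m^2$, which has exactly one negative direction. The vector $h_m=\rho_m\alpha_m/(\alpha_n^2-\alpha_m^2)$ satisfies $\Phi(h,f)=\hat G_l$ and, by (9), $\Phi(h)=-\coth n\eta$. Thus $\Phi$ is non-negative on the $\Phi$-orthogonal complement of $h$, and

$$\Phi(f)\ge-\tanh(n\eta)\,\hat G_l^2 .$$

Summing over the classes proves (8). Finally, any $n$ measurements vanish on some unit vector in the span of $u_0,\dots,u_n$. That vector has $\|G\|\ge\alpha_n$, which proves optimality.

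The optimality of nodes for totally positive kernels, and the existence of such quadratures for Hankel operators, are classical [10]. Equation (8) is an explicit realisation of them. It also covers the usual basis. Suppose that $G$ lies in the span of its first $N$ functions and that $2\alpha_n^2e^{2\delta\Omega}\le s_{N-1}^2$. Then (8) gives $\|G\|_2^2\le2S_n(G)$.

Bounding the aliased terms in $\hat G_l$ by Cauchy–Schwarz gives

$$|\hat G_l/\alpha_l-f_l|\le\frac{2e^{-(n-l)\eta}}{\sqrt{1-e^{-2n\eta}}}\,\|f\|,\qquad l<n.\tag{10}$$

This is a quantitative form of the agreement between sparse and dense sampling observed in [2].

For the Hubbard model no support has to be assumed. Introduce Majorana operators, $(\gamma^a_x)^2=1$, by

$$c_{x\uparrow}=\tfrac12\zeta_x(\gamma_x^1+i\gamma_x^2),\qquad c_{x\downarrow}=\tfrac12\zeta_x(\gamma_x^3+i\gamma_x^4),$$

with $\zeta_x=1$ on even sites and $\zeta_x=i$ on odd sites. Then

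$$H_t=-\frac{it}2\sum_{x\ {\rm even}}\sum_{y\sim x}\sum_a\gamma^a_x\gamma^a_y,\qquad H_U=-\frac U4\sum_x\gamma_x^1\gamma_x^2\gamma_x^3\gamma_x^4 .\tag{11}$$

Both terms are invariant under $SO(4)$ rotations of the flavour $a$ [11]. Put ${\cal L}X=[X,H]$ and ${\cal L}={\cal L}_t+{\cal L}_U$. The part ${\cal L}_t$ moves a Majorana operator to a neighbouring site, with coefficient $-it$ from an even site and $+it$ from an odd one. The part ${\cal L}_U$ replaces it by the other three flavours on its site, with coefficient $\pm U/2$.

We count the resulting products in the manner of [12]. By the Leibniz rule, $e^{\pm\lambda{\cal L}}c_x$ is a sum of words of odd length $m$. The sum of the moduli of their coefficients, weighted by $q^m$, is at most $Y(\lambda,q)$, where

$$\partial_\lambda Y=4tY+\tfrac U2Y^3,\quad Y(0,q)=q,\qquad\text{so that}\qquad Y=e^{4t\lambda}\Big[q^{-2}-\tfrac U{8t}(e^{8t\lambda}-1)\Big]^{-1/2}.$$

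Stationarity of the thermal state gives

$$\int e^{\pm\delta\omega}A\,d\omega=\sum_xe^{-i\vec k\cdot x}\big\langle\{e^{\pm\delta{\cal L}/2}c_x,\;e^{\mp\delta{\cal L}/2}c_0^\dagger\}\big\rangle .$$

Odd words on disjoint sites anticommute. Words of lengths $m$ and $m'$ overlap for at most $mm'$ translations. The sum is therefore at most $2[\partial_qY(\delta/2,1)]^2$. *For all $L$, $\beta$, $\vec k$ and $e^{4t\delta}<1+8t/U$,*

$$\int e^{\pm\delta\omega}A\,d\omega\le B=2e^{4t\delta}\Big[1-\tfrac U{8t}(e^{4t\delta}-1)\Big]^{-3}.\tag{12}$$

It follows that $G$ is analytic, with $|G|\le B$, in the strip $|{\rm Re}\,\theta|<b/2$. The variable $s=\tan\phi$ maps this strip onto the unit disc. Hence $g$ is an even periodic function of $\vartheta$, analytic for $|{\rm Im}\,\vartheta|<\eta/2$. One period of either boundary line corresponds to the circle $|s|=1$, and along it

$$\int|g\,dz|\le B\oint\frac{|ds|}{|1+s^2|^{1/2}|\kappa-s^2|^{1/2}}\le\frac{\Gamma(1/4)^2}{\sqrt\pi}\,\frac{B}{\kappa^{1/4}} .$$

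Here we used $|\kappa-e^{2i\psi}|\ge2\sqrt\kappa\,|\sin\psi|$. Shifting the contour gives $|\langle G,v_l\rangle|\le3B\sqrt{b/K}\,e^{-l\eta/2}$. Each discarded $v_m$ is interpolated with an error of norm at most $\sqrt3$. Therefore

$$\Big\|G-\sum_{l<n}\hat G_lv_l\Big\|\le6B\sqrt{\frac bK}\;\frac{e^{-n\eta/2}}{1-e^{-\eta/2}}.\tag{13}$$

This holds for a SWF made of $\delta$-functions, and it is independent of the lattice size. As an example take $U=4t$, $\beta t=5$ and $\sqrt{1-\kappa^2}=\sqrt2-1$. Then $\eta=\pi/(2\sqrt2)$, $\delta\simeq0.077/t$ and $B\simeq5$, and nine singular values exceed one per cent of the largest.

A truncated expansion has side-lobes, so its peaks need an independent test. The data supply one. Define

$$F(\tau)=\frac\beta\pi\,\sin\frac{\pi\tau}\beta\;G(\vec k,\tau).\tag{14}$$

*If $0<\tau_1<\tau_2<\tau_3<\beta$ and $F(\tau_2)<\min\{F(\tau_1),F(\tau_3)\}$, then no single-peaked SWF reproduces these three values.*

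Suppose that one does, and choose $F_0$ strictly between the two sides of the inequality. Then $A-F_0$ is non-negative on some interval $[\omega_1,\omega_2]$ and non-positive outside it. Choose a non-zero sum $E(\omega)=\sum_id_ie^{-\omega\tau_i}$ that vanishes at both ends, doubly if they coincide. By Descartes' rule $E$ has no other zeros, and the $d_i$ can be taken with signs $(+,-,+)$. Thus $E<0$ inside the interval and $E>0$ outside. A constant $A$ gives $F=A$, so

$$0\ge\int d\omega\,\frac{(A-F_0)E}{1+e^{-\beta\omega}}=\sum_i\frac{\pi d_i\,[F(\tau_i)-F_0]}{\beta\sin(\pi\tau_i/\beta)}>0,$$

a contradiction. This is an instance of variation diminishing [13]. It complements the bounds on smeared spectra obtained by convex optimisation [14].

For an even SWF with no weight in $(-\Delta,\Delta)$,

$$F(\beta/2+\theta)\ge F(\beta/2)\cos(\pi\theta/\beta)\cosh\Delta\theta .$$

The test therefore detects every gap with $\beta\Delta>\pi$. The value $\Delta=0.64t$ fitted in [2] has $\beta\Delta=3.2$, just at this threshold. At $\beta t=8$ the same gap would give $F(\beta/4)/F(\beta/2)>1.36$.

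We turn to the proofs of (A) and (B). They use the moments $\mu_n=\int\omega^nA\,d\omega$, a classical tool in the study of Hubbard bands [15].

Particle-hole symmetry gives $A(\vec k,\omega)=A(\vec k+(\pi,\pi),-\omega)$. For both of our momenta, $\vec k+(\pi,\pi)$ is related to $\vec k$ by a lattice symmetry, so $A$ is even.

By Khinchin's theorem [16], an even single-peaked distribution is a mixture of uniform distributions on intervals $[-R,R]$. The numbers $r_j=(2j+1)\mu_{2j}$ are then the moments of $R^2$, and their Hankel matrix is positive semidefinite:

$$r_2\ge r_1^2,\qquad D=(r_2-r_1^2)(r_4-r_2^2)-(r_3-r_1r_2)^2\ge0.\tag{15}$$

By (12), the moments are uniformly bounded and pass to any limit $L\to\infty$. They also depend continuously on a Gaussian broadening. A violation of (15) by a margin independent of $L$ and $\beta$ therefore proves that the SWF is split.

The operator ${\cal L}$ is symmetric in the inner product $(X,X')=\frac12\langle\{X^\dagger,X'\}\rangle$. Introduce the unit vectors

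$$\Gamma=\frac1L\sum_xe^{-i\vec k\cdot x}\zeta_x\gamma_x^1,\qquad J=-\frac1L\sum_xe^{-i\vec k\cdot x}\zeta_x\gamma_x^2\gamma_x^3\gamma_x^4 .$$

Flavour symmetry gives $\mu_{2j}=({\cal L}^j\Gamma,{\cal L}^j\Gamma)$. Put $\nu=U^2/4$. On the free Fermi surface ${\cal L}_t\Gamma=0$, while ${\cal L}_U\Gamma=\sqrt\nu J$ and ${\cal L}_UJ=\sqrt\nu\,\Gamma$. Hence $\mu_2=\nu$ and ${\cal L}^2\Gamma=\nu\Gamma+\sqrt\nu\,{\cal L}_tJ$. Since $(\Gamma,{\cal L}^2\Gamma)=\nu$, the two terms are orthogonal, and

$$\mu_4=\nu^2+\nu\,({\cal L}_tJ,{\cal L}_tJ).\tag{16}$$

To prove (B), write the last inner product as a double sum over $x,x'$ of the operators $D_x=[\gamma_x^2\gamma_x^3\gamma_x^4,H_t]$. There are three kinds of terms.

The diagonal terms contribute at most $\|D_x\|^2\le(3\cdot2t)^2=36t^2$, because $\|\sum_{y\sim x}\gamma^a_y\|=2$.

Terms with $x,x'$ on opposite sublattices change sign under $\vec k\to\vec k+(\pi,\pi)$. This shift leaves $\mu_4$ unchanged, so they cancel.

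For distinct $x,x'$ on the same sublattice, words of $D_x$ and $D_{x'}$ anticommute unless both move the same flavour to a common neighbour. Each common neighbour contributes $3t^2P(x-x')$, where

$$P(x-x')=\langle i\gamma^1_x\gamma^2_x\;i\gamma^1_{x'}\gamma^2_{x'}\rangle .$$

At $\vec k=(\pi/2,\pi/2)$ the four diagonal separations cancel, and the four axial ones give $-12t^2P(2,0)$.

We claim that $P\ge0$ on the same sublattice. This is the usual positivity at half filling [17], and we recall the argument. Expand in $H_U=\frac U4\sum(i\gamma^1\gamma^2)(i\gamma^3\gamma^4)$. Only even orders survive. A term with space-time vertices $S$ is a positive multiple of $W(S\cup\{x,x'\})^2\,W(S)^2$, where $W$ is the free time-ordered correlator of one flavour. The free propagator is real within a sublattice and imaginary between sublattices. By Wick's theorem the two factors $W$ are then both real or both imaginary, so every term is non-negative.

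It follows that $\mu_4\le\nu^2+36t^2\nu$ at every temperature. The first condition in (15) reads $5\mu_4\ge9\nu^2$. It fails, with a uniform margin, when $\nu>45t^2$. This proves (B).

To prove (A), set $t=1$ and $\vec k=(\pi,0)$, and begin at $\beta=0$. Distinct Majorana monomials are then orthonormal. The operator ${\cal L}_U$ acts only on sites holding an odd number of flavours, and exchanges that set with its complement. Under ${\cal L}_t$, the moves of two equal flavours onto each other cancel.

The three flavours in $J$ move independently under ${\cal L}_t$. Let $h_r(s)$ be the exponential generating function for walks from $0$ to $r$. Then $m_{2j}=(J,{\cal L}_t^{2j}J)$ is $(2j)!$ times the coefficient of $s^{2j}$ in $\sum_re^{i\vec k\cdot r}h_r(s)^3$. Through sixth order we need only

$$h_0=1+2s^2+\tfrac32s^4+\tfrac59s^6+\dots,\qquad h_{(1,1)}=s^2+\dots,\qquad h_{(2,0)}=\tfrac12s^2+\dots .$$

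These give $m_2=12$, $m_4=396$ and $m_6=19920-2880+360=17400$.

Each monomial of ${\cal L}_tJ$ has exactly one odd site, so ${\cal L}_U^2{\cal L}_tJ=\nu{\cal L}_tJ$. Therefore

$${\cal L}^3\Gamma=\sqrt\nu\,\big[(\nu+12)J+({\cal L}_t^2J-12J)+{\cal L}_U{\cal L}_tJ\big],$$

$${\cal L}^4\Gamma=\nu(\nu+12)\Gamma+\sqrt\nu\,\big[({\cal L}_t^3+2\nu{\cal L}_t)J+Z\big],\tag{17}$$

where

$$Z={\cal L}_U({\cal L}_t^2J-12J)+{\cal L}_t{\cal L}_U{\cal L}_tJ .$$

The three terms in ${\cal L}^3\Gamma$ are orthogonal. Inside the bracket their squared norms are $(\nu+12)^2$, $252$ and $12\nu$. The three parts of ${\cal L}^4\Gamma$ have degrees 1, 3 and 5, and so are also orthogonal.

Table 1 lists the monomials of $Z$ generated from $\gamma_x^2\gamma_x^3\gamma_x^4$. Each monomial determines $x$, so different starting sites do not interfere.

| Process | Number | Amplitude$/\sqrt\nu$ |
|---|---|---|
| One operator takes two steps in a line; ${\cal L}_U$ acts on it | 12 | 1 |
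| One operator takes two steps to a diagonal site; ${\cal L}_U$ acts on it | 12 | 2 |
| Two step to different neighbours; ${\cal L}_U$ acts at $x$ | 36 | 2 |
| Two step to different neighbours; ${\cal L}_U$ acts on one of them | 72 | $2+1$ |
| Three flavours end at $x$ and two on one neighbour | 12 | $2-1$ |
| One steps; ${\cal L}_U$ acts on it; one of the resulting three steps to a site other than $x$ | 108 | 1 |

*Table 1. Monomials of degree five in Eq. (17), with the moduli of their amplitudes.*

In the fourth row, the three orders of the operations act on different factors and so have the same sign. In the fifth row, consider $\gamma_x^1\gamma_x^3\gamma_x^4\gamma_y^3\gamma_y^4$ for even $x$, and use ${\cal L}_U\gamma^2=\sqrt\nu\,\gamma^1\gamma^3\gamma^4$. Moving flavours 3 and 4 to $y$ and then acting at $x$ gives $2(-i)^2\sqrt\nu$. Moving flavour 2, acting at $y$ and returning flavour 1 gives $(-i)(i)\sqrt\nu$. The signs are opposite. Thus

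$$(Z,Z)=(12+48+144+648+12+108)\nu=972\nu,$$

and

$$\mu_2=\nu,\qquad \mu_4=\nu(\nu+12),\qquad \mu_6=\nu(\nu^2+36\nu+396),$$

$$\mu_8=\nu(\nu^3+72\nu^2+2700\nu+17400).\tag{18}$$

The three brackets in (15) are

$$r_2-r_1^2=\nu(60-4\nu),\qquad r_3-r_1r_2=\nu(-8\nu^2+72\nu+2772),$$

$$r_4-r_2^2=\nu(-16\nu^3+48\nu^2+20700\nu+156600).$$

Hence

$$D=-144\,\nu^2\,(283\nu^2-1503\nu-11889).\tag{19}$$

The positive root of the quadratic is $\nu\simeq9.660$, so $D<0$ for $U\ge6.22t$.

It remains to extend this to $\beta>0$ uniformly in $L$. By the counting that led to (12), each $\mu_n$ is a combination of expectations of monomials, with total coefficient bounded independently of $L$. Odd monomials have zero expectation.

An even monomial $O\ne1$ anticommutes with any Majorana operator $\gamma$ that it contains. Moreover $\gamma H\gamma=H+V$, with $\|V\|\le4t+U/2$. Thus $\langle O\rangle_H=-\langle O\rangle_{H+V}$. Duhamel's formula and Hölder's inequality give

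$$|\partial_\lambda\langle O\rangle_{H+\lambda V}|\le2\beta\|V\|,\qquad\text{and hence}\qquad|\langle O\rangle_H|\le\beta(4t+U/2).$$

The moments therefore differ from (18) by $O(\beta)$, uniformly in $L$. So $D$ stays below a negative constant for $\beta\le\beta_0(U)$, which proves (A).

The existence of two bands for a repulsion below the bandwidth, on lattices much larger than the spin correlation length, is thus a theorem for $6.22t\le U<8t$ at high temperature. Statements (A) and (B) both reach couplings well below the $19.3t$ of [4], but they establish separate peaks and not a gap. The temperature $1/\beta_0$ supplied by the proof is far above $t$, and the splitting there does not rely on antiferromagnetic correlations.

We have not proved that two bands exist at $U=4t$, and we report no simulations. For that coupling, Eqs. (6)–(13) give an explicit and optimally sampled SVD with rigorous error bounds. Equation (14) gives a test for two peaks that involves no inversion.
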